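\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newproof{pf}{Proof}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FCR}{\mathrm{FCR}}

\begin{document}
\begin{frontmatter}

\title{Calibrated Priors and a Converse to the False Confidence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The false confidence theorem says that an epistemic probability distribution cannot be reliable on all propositions at once. It leaves open which families of propositions can be protected, and whether a Bayesian can protect them by choosing the prior. We answer both questions for compact parameter spaces and continuous likelihoods. A family can be protected in every model if and only if its star number $s$, a combinatorial quantity from learning theory, is finite. In that case every model has a prior under which false propositions in the family receive belief above $1-\alpha$ at a rate of at most about $s\alpha$. No bound below $(s-1)\alpha$ is possible. The same prior can be made to concentrate on any prescribed confidence region. Linearity plays no role: any finite list of continuous parameters can be protected, while the half-planes cannot.

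We then find the exact cost of protecting all belief levels together. For $k$ functionally independent parameters, a bound $g(\alpha)$ on the false confidence rate is attainable in every model when $2k\int_0^{1/2k}\mathbf 1\{g<1\}\,g^{-1}\,d\alpha$ is below one, and unattainable when it is above one. Bayes's rule can thus always meet the Martin--Liu criterion up to a factor $\log^{1+\eta}(1/\alpha)$, but not up to a factor $\log(1/\alpha)$. The existence theorem extends to unbounded parameter spaces. In satellite conjunction analysis, it yields a probability of collision that controls missed detections whatever the quality of the data.
\end{abstract}

\begin{keyword}
false confidence\sep matching priors\sep star number\sep validity\sep satellite conjunction analysis
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sect:intro}

A satellite operator facing a close approach must decide, from noisy tracking data, whether to maneuver. The usual guide is the posterior probability of collision. Balch, Martin, and Ferson \cite{bmf} showed that this number can be small for every possible data set, even when a collision is about to happen. They traced the failure to a general result, the false confidence theorem: every epistemic probability distribution with a bounded density is very likely to assign high belief to some false proposition. An analyst, however, never needs every proposition. What the analyst needs to know is whether probability can be trusted on the propositions that will actually be assessed.

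\subsection{An Open Problem}

The extent of false confidence has been debated since the theorem appeared. Cunen, Hjort, and Schweder \cite{chs} avoid the problem by building a confidence distribution for one parameter of interest. Martin shows that the default posterior in an invariant model is safe on certain linear propositions \cite{martin23}, and that in the normal model it is unsafe on complements of convex sets \cite{martin24}. He conjectures that non-linearity is responsible, and his recent review lists the cause of false confidence as an open question \cite{review}. Further safe cases continue to be found one model at a time \cite{taraldsen}. Each of these results examines a particular distribution. The false confidence theorem concerns all distributions, and its converse must allow the analyst to choose the best one.

\subsection{An Older Search}

The search for priors whose posteriors have frequentist properties is much older. Exact agreement holds in location models \cite{lindley}. Approximate agreement is the subject of the asymptotic theory of matching priors \cite{welch,datta}. Non-linear parameters can destroy it \cite{stein,fraser}, and finding one prior that serves several parameters is a recognized difficulty \cite{bbs}.

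The closest earlier results are the fixed-point theorems of M\"uller and Norets \cite{mn} and of Duanmu, Roy, and Smith \cite{drs}. For one rule for forming credible sets, at one level, they produce a prior under which the credible set is also a confidence set. The first treats finite parameter spaces, and the second compact ones. They do not ask which families of propositions can be protected, nor whether one prior can serve all levels.

\subsection{Definitions}
\label{sect:defs}

Except in Sections~\ref{sect:satellite}, \ref{sect:unbounded}, and \ref{sect:conj}, the parameter space $\Theta$ is a compact metric space. It may be infinite-dimensional. A \emph{model} is a family of distributions $P_\theta$ for the data $X$, with densities $p_\theta(x)$ relative to a $\sigma$-finite measure $\nu$ that are measurable in $x$ and continuous in $\theta$. A \emph{prior} is a Borel measure $\pi$ whose marginal $m_\pi(X)=\int p_\vartheta(X)\,\pi(d\vartheta)$ is positive and finite $P_\theta$-almost surely, for every $\theta$. Its posterior is $\Pi_x(d\vartheta)=p_\vartheta(x)\,\pi(d\vartheta)/m_\pi(x)$.

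A \emph{proposition} is an open subset of $\Theta$, such as ``the miss distance exceeds $R$.'' Its complement is a closed set, which we call a \emph{null}. A family of propositions is specified by the family $\NN$ of its nulls, assumed nonempty. Believing a proposition to a degree above $1-\alpha$ means giving its null a probability below $\alpha$. The \emph{false confidence rate} of a data-dependent probability $Q_x$ on this family is therefore
\[
\FCR(\alpha)=\sup_{N\in\NN}\ \sup_{\theta\in N}\ P_\theta\{Q_X(N)<\alpha\},\qquad 0<\alpha<1 .
\]
The Martin--Liu validity criterion \cite{ml,bmf}, restricted to the family, requires $\FCR(\alpha)\le\alpha$ for all $\alpha$.

A \emph{target} is a nondecreasing function $g:(0,1)\to(0,1]$, intended as an upper bound on $\FCR$. Setting $g(\alpha)=1$ waives the requirement at level $\alpha$.

Validity alone can be had by believing nothing, so we also need a standard of precision. A \emph{benchmark} is a jointly measurable function $W(x,\theta)\ge0$, lower semicontinuous in $\theta$, with $E_\theta W(X,\theta)\le1$ for all $\theta$. One example is $\beta^{-1}\mathbf 1\{\theta\notin C(x)\}$, where $C$ is a closed confidence region with coverage $1-\beta$. Another is the loss of an estimator divided by its maximum risk.

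\subsection{The Present Contribution}

Section~\ref{sect:satellite} contrasts two families of collision propositions. No probability distribution can protect the first, for a reason that does not apply to the second.

Section~\ref{sect:star} shows that this contrast is the general one. A family can be protected in every model exactly when its star number is finite. When it is, a Bayesian posterior will do, and that posterior can also be held to any benchmark.

Section~\ref{sect:levels} determines exactly which targets Bayes's rule can attain for $k$ parameters of interest. It then removes the compactness assumption and returns to conjunction analysis. All the results hold in finite samples.

\section{Two Families of Collision Propositions}
\label{sect:satellite}

In the standard reduction of a conjunction \cite{bmf}, the unknown is the displacement $\theta\in\mathbb R^2$ at closest approach, and the estimate is $X\sim N(\theta,\Sigma)$. Collision is the null $\{|\theta|\le R\}$. If $\Sigma=S^2I$, the flat prior never gives this null a probability above $R^2/2S^2$. Once $S/R>34$, the operational threshold of $4.4\times10^{-4}$ \cite{newman} can never be reached. Whether a different distribution could do better depends on which other propositions it must handle. Section~\ref{sect:scattered} treats a scattered family, and Section~\ref{sect:nested} a nested one.

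\subsection{Scattered Propositions}
\label{sect:scattered}

Suppose the distribution must also be reliable for every translate of the collision disc. Then it must protect many disjoint nulls that the data cannot tell apart. In any model, let $N_1,\dots,N_M$ be disjoint nulls. Suppose each contains a point $\theta_i$ such that $P_{\theta_i}$ is within $\delta$ of a fixed $P_{\theta_0}$ in total variation. At most $1/\alpha$ of the nulls can have probability $\alpha$ or more. Averaging over $i$ under $P_{\theta_0}$, and then passing to $P_{\theta_i}$, gives
\begin{equation}
\label{eq:count}
\FCR(\alpha)\ge 1-\frac1{M\alpha}-\delta
\end{equation}
for every data-dependent probability. For translates of the collision disc, $M$ is of order $(\delta S/R)^2$. For arbitrarily small balls, $M$ is unlimited, and \eqref{eq:count} is a form of the false confidence theorem.

\subsection{Nested Propositions}
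\label{sect:nested}

Suppose instead that only the miss distance matters. The nulls are then $\{|\theta|\le R\}$ and $\{|\theta|\ge R\}$, for all $R>0$. The family is infinite, its boundaries are curved, and its members can be arbitrarily small. Yet no three of its members are pairwise disjoint, so \eqref{eq:count} says nothing at small $\alpha$. The flat prior fails badly on this family, but the counting argument does not show that every prior must fail.

\section{The Star Number Theorem}
\label{sect:star}

This section shows that the counting obstruction, suitably formulated, is the only one. Section~\ref{sect:insight} gives the idea, and Section~\ref{sect:stardef} the definition. Section~\ref{sect:exist} proves that good priors exist, and Section~\ref{sect:converse} proves the converse. Section~\ref{sect:implications} draws the consequences.

\subsection{Motivating Insight}
\label{sect:insight}

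Disjointness is not quite the right notion. The data may rule out the region in which several nulls overlap, and the nulls then compete for probability as if they were disjoint. So what matters is how many nulls can each have a point of their own.

Suppose this number is small. Then the nulls with low posterior probability cannot cover much posterior mass between them. Hence false confidence is rare on average over the prior, whatever the prior may be. A fixed-point argument turns this statement about averages under every prior into a statement about every parameter value under one prior.

\subsection{Definition of the Star Number}
\label{sect:stardef}

A \emph{star} of size $s$ consists of nulls $N_1,\dots,N_s\in\NN$ and points $\theta_1,\dots,\theta_s$ such that $\theta_i\in N_j$ if and only if $i=j$. The \emph{star number} of $\NN$ is the supremum of the sizes of its stars. This is the star number of Hanneke and Yang \cite{hy}, centered at the empty set. The following lemma is a version of their bound on the disagreement coefficient.

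\begin{lem}
\label{lem:cover}
Let $\NN$ have star number at most $s$, and let $Q$ be a probability measure. If each point of a finite set $B$ lies in some $N\in\NN$ with $Q(N)<\alpha$, then $Q(B)\le s\alpha$.
\end{lem}

\begin{pf}
Cover $B$ with as few such nulls as possible. By minimality, each contains a point of $B$ that lies in none of the others. They therefore form a star, so there are at most $s$ of them. \qed
\end{pf}

A star contains at most one member of any nested family. So, for continuous functions $\phi_1,\dots,\phi_k$ on $\Theta$, the family
\begin{equation}
\label{eq:kfamily}
\NN(\phi_1,\dots,\phi_k)=\bigl\{\{\phi_i\le t\},\ \{\phi_i\ge t\}\ :\ 1\le i\le k,\ t\in\mathbb R\bigr\}
\end{equation}
has star number at most $2k$, however non-linear the functions are. By contrast, the closed half-planes in a planar region with nonempty interior have infinite star number. To see this, take points on a circle, together with the outer tangent half-plane at each point.

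\subsection{Theorem}
\label{sect:exist}

For a target $g$ and an integer $s\ge1$, define the \emph{cost}
\[
I_s(g)=s\int_0^{1/s}f(\alpha)\,d\alpha,\qquad\text{where}\quad f(\alpha)=\frac{\mathbf 1\{g(\alpha)<1\}}{g(\alpha)} .
\]
Note that $f$ is nonincreasing.

\begin{thm}
\label{thm:exist}
Let $\NN$ have star number at most $s$. Take any model, any benchmark $W$, and any probability measure $\pi_0$ with full support. Suppose that a target $g$ and numbers $\lambda,\varepsilon>0$ satisfy
\[
I_s(g)+\lambda+\varepsilon\le1 .
\]
Then there is a probability measure $\pi\ge\varepsilon\pi_0$ whose posterior satisfies, for every $\theta\in\Theta$,
\begin{gather}
P_\theta\{\Pi_X(N)<\alpha\ \text{for some } N\in\NN \text{ containing }\theta\}\le g(\alpha)\quad\text{for all }\alpha\in(0,1),\label{eq:valid}\\
E_\theta\int W(X,\vartheta)\,\Pi_X(d\vartheta)\le1/\lambda.\label{eq:sharp}
\end{gather}
If the densities are everywhere positive, $\varepsilon=0$ is allowed.
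\end{thm}

\begin{pf}
For a probability measure $Q$ on $\Theta$, set
\[
c(Q,\theta)=\inf\{Q(N):\theta\in N\in\NN\},
\]
with the value $1$ if no null contains $\theta$. The event in \eqref{eq:valid} is $\{c(\Pi_X,\theta)<\alpha\}$. Let $h(u)=\sup\{f(\alpha):\alpha>u\}$, with $h(1)=0$. For $t>0$, let $a_t=\sup\{\alpha:f(\alpha)>t\}$, with $a_t=0$ if this set is empty. Then $h(u)>t$ if and only if $u<a_t$.

For a probability measure $\rho$ on $\Theta$, let $\Pi_x$ be the posterior under $\pi=\varepsilon\pi_0+(1-\varepsilon)\rho$. It is well defined: if $p_\theta(x)>0$ for some $\theta$, then $m_\pi(x)>0$, by continuity and full support or else by positivity. Define
\begin{equation}
\label{eq:F}
F(\rho,\theta)=E_\theta\Bigl[h\bigl(c(\Pi_X,\theta)\bigr)+\lambda\int W(X,\vartheta)\,\Pi_X(d\vartheta)\Bigr].
\end{equation}

\emph{Step 1: $F(\cdot,\theta)$ is lower semicontinuous in the weak topology.} Each null is closed, so $Q\mapsto Q(N)$ is upper semicontinuous. The same is then true of the infimum $c(\cdot,\theta)$. Hence $\{Q:h(c(Q,\theta))>t\}=\{Q:c(Q,\theta)<a_t\}$ is open, and $h(c(\cdot,\theta))$ is lower semicontinuous. In particular, it is Borel. The map $Q\mapsto\int W(x,\vartheta)\,Q(d\vartheta)$ is lower semicontinuous as well. Since $p_\vartheta(x)$ is bounded and continuous in $\vartheta$, the map $\rho\mapsto\Pi_x$ is continuous wherever the posterior is defined. Fatou's lemma now gives the claim.

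\emph{Step 2: if $\rho$ has finite support $B$, then $F(\rho,\theta)\le1$ for some $\theta\in B$.} For any probability measure $Q$, Lemma~\ref{lem:cover} gives
\[
\sum_{\theta\in B}Q(\{\theta\})\,h\bigl(c(Q,\theta)\bigr)=\int_0^\infty Q\{\theta\in B:c(Q,\theta)<a_t\}\,dt\le\int_0^\infty\min(1,sa_t)\,dt=I_s(g).
\]
Apply this with $Q=\Pi_x$. Since $(1-\varepsilon)\rho(\{\theta\})\,p_\theta(x)\le m_\pi(x)\,\Pi_x(\{\theta\})$, integrating over $x$ yields
\[
(1-\varepsilon)\sum_{\theta\in B}\rho(\{\theta\})\,E_\theta\,h\bigl(c(\Pi_X,\theta)\bigr)\le I_s(g).
\]
Similarly, since $(1-\varepsilon)m_\rho\le m_\pi$,
\[
(1-\varepsilon)\sum_{\theta\in B}\rho(\{\theta\})\,E_\theta\!\int W(X,\vartheta)\,\Pi_X(d\vartheta)\le\iint W(x,\vartheta)\,p_\vartheta(x)\,\pi(d\vartheta)\,\nu(dx)\le1 .
\]
The $\rho$-average of $F(\rho,\cdot)$ is therefore at most $(I_s(g)+\lambda)/(1-\varepsilon)\le1$.

\emph{Step 3: some $\rho$ has $F(\rho,\theta)\le1$ for all $\theta$.} We use the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}. It states that closed sets indexed by the vertices of a simplex have a common point, provided that each face is covered by the sets indexed by its own vertices. The sets $D_\theta=\{\rho:F(\rho,\theta)\le1\}$ are closed by Step 1. Given finitely many points of $\Theta$, consider the simplex of probability measures supported on them. By Step 2 the lemma applies, so the corresponding sets $D_\theta$ intersect. The space of probability measures on $\Theta$ is compact. Hence all the sets $D_\theta$ have a common element $\rho$.

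For this $\rho$, \eqref{eq:sharp} is immediate. On the event $\{c(\Pi_X,\theta)<\alpha\}$, we have $h(c(\Pi_X,\theta))\ge f(\alpha)$. Markov's inequality gives \eqref{eq:valid} when $g(\alpha)<1$, and otherwise there is nothing to prove. \qed
\end{pf}

Step 3 is the argument by which Levin constructed a neutral measure in algorithmic randomness \cite{levin,gacs}. Fixed points were brought to the matching problem in \cite{mn}. For a single level, and without \eqref{eq:sharp}, the theorem is close to what one would get by applying \cite{mn} to a credible set chosen through Lemma~\ref{lem:cover}. Combining losses to make one prior serve two purposes is an idea found in \cite{coda}. The condition on $I_s(g)$ is of the kind used to convert p-values into e-values \cite{vw}.

Two targets are of particular interest. To protect one level $\alpha_0$ with $s\alpha_0<1$, let $g$ equal a constant $r<1$ up to $\alpha_0$, and one thereafter. The cost is $s\alpha_0/r$, so every rate $r>s\alpha_0$ is attainable. To protect all levels, take
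\begin{equation}
\label{eq:logsq}
g(\alpha)=\min\{1,\ 2s\,\alpha\log^2(e/\alpha)\}.
\end{equation}
The cost is at most $1/2$, which leaves room for $\lambda=\varepsilon=1/4$.

The guarantee \eqref{eq:valid} is simultaneous, so the analyst may choose a proposition from the family after seeing the data. It is also not obtained by withholding belief. For a closed confidence region $C$ with coverage $1-\beta$, \eqref{eq:sharp} gives
\[
E_\theta\,\Pi_X\bigl(\Theta\setminus C(X)\bigr)\le\beta/\lambda\qquad\text{for every }\theta .
\]
Whatever a frequentist procedure asserts, the posterior typically asserts too, at a comparable level. Finally, $\pi\ge\varepsilon\pi_0$ says that any preferred prior with full support can be repaired by mixing it with another.

\subsection{Converse}
\label{sect:converse}

Our lower bounds are built on finitely many parameter values, and the following construction carries them over to $\Theta$. Take distinct points $\theta_1,\dots,\theta_M$, distributions $R_1,\dots,R_M$ on a finite set, and finitely many nulls. Choose disjoint open neighborhoods $U_i$ of the points, such that $U_i$ misses each chosen null that does not contain $\theta_i$. Choose continuous functions $0\le b_i\le1$ that vanish off $U_i$ and have $b_i(\theta_i)=1$. With an extra outcome $*$, set
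\begin{equation}
\label{eq:embed}
P_\theta=\sum_i b_i(\theta)R_i+\Bigl(1-\sum_i b_i(\theta)\Bigr)\delta_* .
\end{equation}
This is a model, and $P_{\theta_i}=R_i$. For a prior $\pi$, put $w_i=\int b_i\,d\pi$. Then, for each chosen null $N$ and each possible outcome $y\ne*$,
\begin{equation}
\label{eq:finite}
\Pi_y(N)\le\frac{\sum_{i:\,\theta_i\in N}w_iR_i(y)}{\sum_iw_iR_i(y)} .
\end{equation}

Say that a data-dependent probability \emph{respects the data} if it gives no mass to parameter values with zero likelihood. Every posterior does.

\begin{thm}
\label{thm:converse}
Suppose that $\NN$ contains a star of size $s\ge2$.
\begin{enumerate}
\item[(a)] If $\alpha>1/s$, there is a model in which every probability that respects the data has $\FCR(\alpha)=1$.
\item[(b)] If $0<t<\alpha\le1/s$, there is a model in which every prior has $\FCR(\alpha)\ge(s-1)t$.
\end{enumerate}
\end{thm}

\begin{pf}
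Apply \eqref{eq:embed} to the points and nulls of the star.

For (a), let every $R_i$ be the point mass at the same outcome $y$. Then $Q_y$ is carried by $\bigcup_iU_i$, and on that set the nulls of the star are disjoint. Some $N_i$ therefore has $Q_y(N_i)\le1/s<\alpha$. Under $\theta_i$, the outcome $y$ is certain.

For (b), let the outcomes be $1,\dots,s$. Set $R_i(y)=t$ for $y\ne i$, and $R_i(i)=1-(s-1)t$. Then $\sum_lR_l(y)=1$ for each $y$. Given a prior, choose $i$ to minimize $w_i$. The denominator in \eqref{eq:finite} is at least $w_i$, so $\Pi_y(N_i)\le t<\alpha$ for all $y\ne i$. Under $\theta_i$, these outcomes have total probability $(s-1)t$. \qed
\end{pf}

Combining the two theorems gives the characterization.

\begin{cor}
\label{cor:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] The star number $s$ of $\NN$ is finite.
\item[(ii)] There is a target $g$, tending to zero as $\alpha\to0$, such that every model has a prior with $\FCR\le g$.
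\item[(iii)] For some $\alpha$, every model has a probability that respects the data and has $\FCR(\alpha)<1$.
\end{enumerate}
Moreover, if $1\le s<\infty$ and $\alpha\le1/s$, then
\[
(s-1)\,\alpha\ \le\ \sup_{\text{models}}\ \inf_{\text{priors}}\ \FCR(\alpha)\ \le\ s\,\alpha .
\]
\end{cor}

\begin{pf}
Theorem~\ref{thm:exist} with \eqref{eq:logsq} shows that (i) implies (ii). Clearly (ii) implies (iii), and Theorem~\ref{thm:converse}(a) shows that (iii) implies (i). The bounds follow from Theorem~\ref{thm:converse}(b) and the single-level target. \qed
\end{pf}

\subsection{Broader Implications}
\label{sect:implications}

Corollary~\ref{cor:main} leaves no middle ground. Either one vanishing bound on false confidence can be met in all models, or at each level there is a model in which false confidence is certain. Nor does it help to abandon Bayes's rule for fiducial or confidence distributions that respect the data. They can protect exactly the same families.

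Non-linearity may well explain the failures of a given default prior, as conjectured in \cite{martin24}. Once the prior is free to vary, it is not the dividing line. Any continuous parameter can be protected, including the squared length in Stein's example \cite{stein}. Linear propositions in two dimensions cannot always be protected. Even in the normal model, if $\Theta$ is a disc, half-planes cut off arbitrarily many disjoint caps near a boundary point, and \eqref{eq:count} applies to every distribution on $\Theta$.

One prior can also serve infinitely many parameters, if they are not all held to the same standard. Let $\phi_1,\phi_2,\dots$ be continuous, and give $\NN(\phi_j)$ the target
\[
g_j(\alpha)=\min\{1,\ 8j^2\alpha\log^2(e/\alpha)\}.
\]
The costs sum to less than $1/2$. Replace the first term of \eqref{eq:F} by the sum of the corresponding terms for all $j$. Steps 1--3 are unchanged, and they give a single prior that meets every one of these targets.

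\section{The Martin--Liu Criterion at All Levels}
\label{sect:levels}

The target \eqref{eq:logsq} exceeds the Martin--Liu bound by a logarithmic factor. Section~\ref{sect:exact} shows that such a factor is unavoidable, and that the cost $I_s(g)$ is the exact criterion. Section~\ref{sect:unbounded} extends the existence theorem to unbounded parameter spaces. Section~\ref{sect:conj} applies it to conjunction analysis.

\subsection{The Exact Cost of Bayes's Rule}
\label{sect:exact}

\begin{thm}
\label{thm:exact}
Let $\phi=(\phi_1,\dots,\phi_k):\Theta\to\mathbb R^k$ be continuous, and suppose that its range has nonempty interior. Let $\NN$ be the family \eqref{eq:kfamily}, and let $g$ be a target.
\begin{enumerate}
\item[(a)] If $I_{2k}(g)<1$, every model has a prior with $\FCR\le g$.
\item[(b)] If $I_{2k}(g)>1$, there is a model with finitely many outcomes in which no prior has $\FCR\le g$.
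\end{enumerate}
\end{thm}

\begin{pf}
Part (a) follows from Theorem~\ref{thm:exist}. For part (b), we build a model in which validity forces the marginal probability of each outcome to exceed the average over its neighbors by a fixed factor. On a large grid this is impossible.

Lower Riemann sums of $f$ approximate its integral. So we may choose levels $0=\alpha_0<\alpha_1<\dots<\alpha_K<1/2k$ and numbers $r_1\le\dots\le r_K<1$ with
\[
r_j>g(\alpha_j)\quad\text{for each }j,\qquad J:=2k\sum_{j=1}^K\frac{\alpha_j-\alpha_{j-1}}{r_j}>1 .
\]
Put $\kappa=(J-2k\alpha_K)/(1-2k\alpha_K)$, which exceeds one. Fix $n$ so large that $\kappa\cos(\pi/(n+1))>1$. Shifting and rescaling $\phi$ does not change $\NN$, so we may assume that its range contains $[0,n+1]^k$.

Let $G=\{1,\dots,n\}^k$, and let $e$ range over the $2k$ signed coordinate vectors. For $y\in G$ and $1\le j\le K$, choose a point $\theta(y,e,j)$ at which
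\[
\phi=y+\Bigl(1-\frac j{10K}\Bigr)e .
\]
These points are distinct. Under $\theta(y,e,j)$, let the outcome be $y$ with probability $r_j$, and $y+e$ otherwise. Take the nulls
\[
N(y,e,j)=\Bigl\{e\cdot\phi\ge e\cdot y+1-\frac j{10K}\Bigr\},
\]
and extend the model to $\Theta$ by \eqref{eq:embed}.

An outcome $y\in G$ can come from two kinds of chosen points. The first are the points $\theta(y,e,j)$. The second are the points $\theta(y-e,e,j)$ with $y-e\in G$, at which $\phi$ is within $1/10$ of $y$. Among all of these, $N(y,e,j)$ contains exactly the points $\theta(y,e,i)$ with $i\le j$.

Suppose that a prior has $\FCR\le g$. Write $w(y,e,j)$ for its weights, as in \eqref{eq:finite}. The marginal mass of $y\in G$ is
\begin{equation}
\label{eq:T}
T_y=\sum_e\sum_jr_j\,w(y,e,j)+\sum_{e:\,y-e\in G}\ \sum_j(1-r_j)\,w(y-e,e,j),
\end{equation}
and it is positive and finite. The point $\theta(y,e,j)$ lies in $N(y,e,j)$ and produces $y$ with probability $r_j>g(\alpha_j)$. Hence $\Pi_y(N(y,e,j))\ge\alpha_j$. By \eqref{eq:finite},
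\begin{equation}
\label{eq:partial}
\sum_{i\le j}r_i\,w(y,e,i)\ge\alpha_jT_y,\qquad 1\le j\le K .
\end{equation}
The coefficients $1/r_j-1$ are positive and nonincreasing. Summation by parts in \eqref{eq:partial} therefore gives
\begin{equation}
\label{eq:left}
\sum_j(1-r_j)\,w(y,e,j)\ \ge\ T_y\sum_j\Bigl(\frac1{r_j}-1\Bigr)(\alpha_j-\alpha_{j-1})\ =\ \Bigl(\frac J{2k}-\alpha_K\Bigr)T_y .
\end{equation}
Bound the first term of \eqref{eq:T} by \eqref{eq:partial} with $j=K$, and the second by \eqref{eq:left} at $y-e$. After rearranging, we obtain
\[
T_y\ge\frac\kappa{2k}\sum_{e:\,y-e\in G}T_{y-e},\qquad y\in G .
\]
The function $v(y)=\prod_{i}\sin(\pi y_i/(n+1))$ is positive on $G$. It is an eigenvector of the symmetric adjacency matrix of $G$, with eigenvalue $2k\cos(\pi/(n+1))$. Multiplying the last inequality by $v(y)$ and summing gives $1\ge\kappa\cos(\pi/(n+1))$. This contradicts the choice of $n$. \qed
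\end{pf}

Take a single parameter of interest. For every constant $C$, the targets $\min\{1,C\alpha\}$ and $\min\{1,C\alpha\log(e/\alpha)\}$ have infinite cost. So there are models in which no prior satisfies the Martin--Liu criterion up to a factor $C$, even on one-sided statements about that parameter. For each $\eta>0$, the target $\min\{1,C\alpha\log^{1+\eta}(e/\alpha)\}$ is attainable in every model once $C$ is large enough.

The logarithm is a cost of Bayes's rule, and not of additivity. Given nested lower and upper confidence bounds for $\phi$, one can form a distribution from the lower bounds and the upper bounds, giving each side half of the mass. That distribution has $\FCR(\alpha)\le\alpha$ for all $\alpha<1/2$. Theorem~\ref{thm:exact} measures exactly how far a posterior can be forced to fall short of it.

\subsection{Unbounded Parameter Spaces}
\label{sect:unbounded}

Without compactness, the data must localize the parameter. Indeed, if $\Theta=\mathbb R$ and the data are uninformative, no probability protects all the nulls $[t,\infty)$. Call a benchmark \emph{coercive} if $\{\theta:W(x,\theta)\le t\}$ is compact for all $x$ and $t$. Such a benchmark exists whenever there are compact, jointly measurable confidence regions $C_j$ with coverage $1-2^{-j}$: take $W=\sum_{j\ge1}\mathbf 1\{\theta\notin C_j(x)\}$.

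\begin{thm}
\label{thm:unbounded}
Let $\Theta$ be a locally compact separable metric space, and let the densities be everywhere positive. Suppose that $\NN$ has star number at most $s$, that $W$ is a coercive benchmark, and that $I_s(g)+\lambda\le1$ with $\lambda>0$. Then some prior, possibly improper, satisfies \eqref{eq:valid} and \eqref{eq:sharp} for every $\theta$.
\end{thm}

\begin{pf}
Let $K_1,K_2,\dots$ be nonempty compact sets that exhaust $\Theta$, each contained in the interior of the next. Apply the proof of Theorem~\ref{thm:exist} on $K_n$, with $\varepsilon=0$. This gives a prior $\pi_n$, with marginal $m_n$ and posterior $\Pi^n_x$, for which the expectation in \eqref{eq:F} is at most one at every $\theta\in K_n$. Fix $\theta_0\in K_1$, and write $P$ and $E$ for probability and expectation under $\theta_0$. Every $P_\theta$ has the same null sets as $P$.

For fixed $t$, the events $A_{j}=\{x:W(x,\vartheta)\le t\text{ for some }\vartheta\notin K_j\}$ decrease to the empty set, by coercivity. They are measurable in the completed $\sigma$-field, being projections of measurable sets. By \eqref{eq:sharp}, $E\,\Pi^n_X(K_j^c)\le P(A_j)+1/(\lambda t)$. Since $t$ is arbitrary,
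\[
\delta_j:=\sup_nE\,\Pi^n_X(K_j^c)\longrightarrow0 .
\]
Fix $l$ with $\delta_l\le1/2$, and rescale each prior so that $\pi_n(K_l)=1$. For each $j$,
\[
\Pi^n_x(K_l)\le\frac{\max_{K_l}p_\vartheta(x)}{\pi_n(K_j)\,\min_{K_j}p_\vartheta(x)} .
\]
The left side has expectation at least $1/2$, so bounded convergence shows that $\sup_n\pi_n(K_j)<\infty$. Along a subsequence, $\pi_n$ therefore converges vaguely to a locally finite measure $\pi$ with $\pi(K_l)\ge1$. Let $m=m_\pi$, which is positive.

Choose continuous functions $\chi_j$ with $\mathbf 1_{K_j}\le\chi_j\le\mathbf 1_{K_{j+1}}$. Set $m_n^j(x)=\int\chi_j(\vartheta)\,p_\vartheta(x)\,\pi_n(d\vartheta)$, and define $m^j$ likewise from $\pi$. For every $x$, we have $m_n^j\to m^j<\infty$ as $n\to\infty$, and $m^j\uparrow m$. In particular, $\liminf_n m_n\ge m$. Also, $E(m_n^j/m_n)\ge1-\delta_j$. The reverse Fatou lemma gives $E(m^j/m)\ge1-\delta_j$ for every $j$, so $m<\infty$ almost surely. Furthermore, for $0<\eta<1$,
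\[
P\{m_n>m_n^j/(1-\eta)\}\le\delta_j/\eta .
\]
Letting $n\to\infty$ and then $j\to\infty$ shows that $m_n\to m$ in probability.

Along a further subsequence, $m_n\to m$ almost surely. Then $\Pi^n_x$ converges vaguely, and hence weakly, to the probability measure $\Pi_x$, for almost every $x$. The integrand in \eqref{eq:F} is lower semicontinuous in the posterior, as in Step 1. By Fatou's lemma, its expectation under each $\theta$ is at most one in the limit. The conclusions follow as before. \qed
\end{pf}

\subsection{Calibrated Priors in Satellite Conjunction Analysis}
\label{sect:conj}

Return to $X\sim N(\theta,\Sigma)$ on $\mathbb R^2$, with any positive definite $\Sigma$, and take the nested family of Section~\ref{sect:nested}. Its star number is two. For $0<\gamma<1$, the function
\[
W(x,\theta)=(1-\gamma)\exp\Bigl\{\frac\gamma2\,(x-\theta)^\top\Sigma^{-1}(x-\theta)\Bigr\}
\]
is a coercive benchmark, so Theorem~\ref{thm:unbounded} applies.

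Take $\lambda=1/2$ and the threshold $\alpha=4.4\times10^{-4}$. There is then a prior under which an impending collision fails to reach the threshold with probability at most $4\alpha<0.18\%$. The same prior works for every combined radius $R$. Under the flat prior, that probability is one whenever $S/R>34$.

Operators also monitor events down to a probability of $10^{-7}$ \cite{newman}. A rate of $C\alpha$ throughout the band from $10^{-7}$ to $4.4\times10^{-4}$ has cost $2(1+\log4400)/C<19/C$. So, with $\lambda=1/20$, one prior achieves $20\alpha$ across the whole band.

These priors do not simply raise the alarm at every conjunction. By \eqref{eq:sharp} and Markov's inequality, for every $\theta$,
\[
P_\theta\{\text{the $K\sigma$ ellipse misses the collision disc, yet }\Pi_X(\text{collision})\ge\alpha\}\le\frac{e^{-\gamma K^2/2}}{(1-\gamma)\,\lambda\,\alpha}.
\]
It was argued in \cite{bmf} that a Bayesian analysis can control the frequency of collisions only through an aleatory prior describing orbital crowding. A calibrated prior controls missed detections without any such information. It does not remove the trade-off against the number of maneuvers, which binds every method.

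\section{Conclusions}

Whether a family of propositions can be shielded from false confidence in every model is decided by its star number. If that number is infinite, every probability that respects the data fails completely in some model, and this supports the case made in \cite{bmf} for non-additive beliefs. If it is finite, every model has a prior that protects the family while keeping the posterior concentrated. At one level, the Martin--Liu bound is exceeded by a factor that the star number determines to within one. Across all levels, the attainable bounds for $k$ parameters are decided by a single integral.

\section{Future Work}

Three limitations remain. First, the existence proofs are not constructive. Iterative methods like those of \cite{mn} are a natural starting point for computing the priors.

Second, the prior depends on the model, and so on the sample size or the tracking covariance. Adding terms to \eqref{eq:F} lets one prior serve several designs at the sum of their costs. We do not know how far this can be improved for repeated sampling from a regular model.

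Third, the characterization concerns guarantees that hold in all models. A particular model may protect a larger family, as the unconstrained normal model does for half-spaces. A matching characterization for each individual model is still open.

\end{document}
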